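\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\ENDproof}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the density bounds for $3$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected bridgeless graph is {\em $3$-flow-critical} if it has no nowhere-zero $3$-flow, while contracting any one edge produces a graph that has one. Li, Ma, Shi, Wang and Wu proved that every such graph $G\not\cong K_4$ on $n$ vertices satisfies
$$\frac{8n+2}{5}\le |E(G)|\le 4n-11.$$
We give a short, self-contained proof of both inequalities. The lower bound comes from subtracting two flows. The upper bound, which we obtain in Jafari's stronger form $|E(G)|\le 3n-6$, comes from a trace inequality and the choice of a shortest vector in a lattice coset. The proof needs no tree packing, matroid partition, splitting off or minimal counterexample.
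\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted. Loops created by a contraction are deleted. For a graph $G=(V,E)$ we write $n=|V|$ and $m=|E|$. The degree of a vertex $v$ is $d(v)$, the set of vertices of degree three is $V_3$, and $n_3=|V_3|$.

Fix a reference orientation of $G$. For an edge $e$ directed from $u$ to $v$, let $b_e\in\Z^V$ have entry $1$ at $u$, entry $-1$ at $v$, and $0$ elsewhere. The {\em boundary} of a function $f$ from $E$ to an abelian group is
$$\partial f=\sum_{e\in E}f(e)\,b_e,$$
so $\partial f(v)$ is the net outflow at $v$. We call $f$ a {\em flow} if $\partial f=0$. A {\em nowhere-zero $3$-flow} is an integer flow with values in $\{\pm1,\pm2\}$. By a classical theorem of Tutte \cite{Tutte} (see also \cite{Zhang}), $G$ has one if and only if it has a $\Z_3$-flow that vanishes on no edge. Equivalently, $G$ has a {\em modulo $3$-orientation}, one in which outdegree and indegree are congruent modulo $3$ at each vertex. This is the only result on graphs that we use without proof.

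A connected bridgeless graph $G$ is {\em $3$-flow-critical} if $G$ has no nowhere-zero $3$-flow and $G/e$ has one for every $e\in E$. (The connectivity requirement serves only to exclude isolated vertices.) In the plane these graphs are the duals of $4$-critical graphs, so the theorem of Kostochka and Yancey \cite{KY} gives $m\le\frac52n-4$ for planar ones. The first linear upper bound without planarity is part of the following theorem.

\begin{theorem}\label{main} {\em (Li, Ma, Shi, Wang and Wu \cite{LMSWW})}
Every $3$-flow-critical graph $G$ satisfies
$$\frac{8n-2}{5}\le m\le 4n-10,$$
and $K_4$ is the unique graph attaining either bound. If $G\not\cong K_4$, then $\frac{8n+2}{5}\le m\le 4n-11$.
\end{theorem}

The upper bound is proved in \cite{LMSWW} through a minimal counterexample to a statement about vertex partitions. That argument relies on splitting off, on the Nash-Williams arboricity theorem, and on the theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} that $6$-edge-connected graphs are $\Z_3$-connected.

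Both bounds have since been improved. Dvo\v{r}\'ak and Norin \cite{DN} showed that $m\ge\frac53n$ for $G\not\cong K_4$, starting from the description of $G[V_3]$ in \cite{LMSWW}. Recently Jafari proved the following.

\begin{theorem}\label{upper} {\em (Jafari \cite{Jafari})}
Every $3$-flow-critical graph satisfies $m\le 3n-6$.
\end{theorem}

He also obtained $m\le 3n-7$ for $n\ge5$, one edge short of the bound $3n-8$ conjectured in \cite{LMSWW} for $n\ge7$. His proof of Theorem \ref{upper} finds a real edge function with the right boundary and nearly the right values, and then rounds it using parity. The real function is supplied by an approximation lemma. This is derived from a lemma of Alon, Buci\'c and Davies together with Edmonds' matroid partition theorem, and is also proved directly in an appendix, by an exchange argument with weights. Its error term is a minimum of rank ratios over all edge sets. To apply it, he relates that minimum to fractional tree packing, passes to a minimal dense subgraph, and estimates the error on the bonds of that subgraph.

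In this paper we give a short proof of Theorem \ref{main}, and of Theorem \ref{upper} on the way. The bounds are not new, and we do not recover the refinements $\frac53n$ and $3n-7$. For the upper bound we keep Jafari's plan of approximating and then rounding by parity, and we claim no novelty for the use of weights. The simplification is that we approximate only on {\em some} nonempty set of edges, because criticality takes care of all the others. Such a set exists in every graph, with an error depending on $n$ and $m$ alone, and one trace inequality finds it. Thus the rank conditions, the packing and partition theorems, and the reduction to a subgraph all disappear. For the lower bound, a single lemma handles both the wheels and the extremal case of the count in \cite{LMSWW}.

Section 2 collects the properties of $3$-flow-critical graphs that we need and proves the lower bound. Section 3 proves Theorem \ref{upper} and completes the proof of Theorem \ref{main}.

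\section{Properties of $3$-flow-critical graphs}

Throughout this section $G$ is $3$-flow-critical. The first lemma is standard (see \cite{DM,LMSWW}).

\begin{lemma}\label{basic}
For each edge $e$, there is a $\Z_3$-flow $\varphi_e$ of $G$ that vanishes on $e$ and on no other edge. Moreover, $G$ is simple and has minimum degree at least three.
\end{lemma}

\begin{proof}
Take a nowhere-zero $\Z_3$-flow of $G/e$, give the value $1$ to any edges parallel to $e$, and give $e$ the value that balances one of its ends. The other end is then balanced too, since the net outflows sum to zero. The resulting flow $\varphi_e$ is nonzero off $e$, so it must vanish on $e$.

If $e'$ were parallel to $e$, we could add to $\varphi_e$ the flow around the $2$-cycle $\{e,e'\}$ that agrees with $\varphi_e$ on $e'$, and the sum would be nowhere-zero. A vertex incident with exactly two edges $e,e'$ would force $\varphi_e(e')=0$. Smaller degrees do not occur, as $G$ is connected, bridgeless and not $K_1$.
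\end{proof}

In particular $n\ge4$ and $m\ge6$, and $n=4$ only for $G\cong K_4$. Three nonzero elements of $\Z_3$ have sum zero only when they are equal. Hence:
\begin{equation}\label{three}
\text{if $v\in V_3$ is not an end of $e$, then $\varphi_e$ sends the same value out of $v$ on all three edges.}
\end{equation}

The next lemma isolates a comparison of two flows, forms of which occur in \cite{LMSWW} and \cite{DN}.

\begin{lemma}\label{cycle}
Let $X\subseteq V_3$ be nonempty, with $G[X]$ connected. If $G-X$ has at least two edges, then it contains a cycle.
\end{lemma}

\begin{proof}
Let $e,e'$ be distinct edges of $G-X$. After negating $\varphi_{e'}$ if necessary, $\varphi_e$ and $\varphi_{e'}$ agree on one edge meeting $X$. By (\ref{three}) and the connectivity of $G[X]$, they agree on every edge meeting $X$. So $\varphi_e-\varphi_{e'}$ is a flow supported in $G-X$, and it is nonzero on $e$. Its support has no vertex of degree one, and therefore contains a cycle.
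\end{proof}

\begin{theorem}\label{lower}
If $G\not\cong K_4$, then $5m\ge 8n+2$.
\end{theorem}

\begin{proof}
{\em Case 1. $G[V_3]$ contains a cycle.}

Let $C=v_1v_2\dots v_kv_1$ be a shortest one. It has no chord, so the third edge $e_i=v_iu_i$ at $v_i$ has $u_i\notin V(C)$. Read the values of a flow in one direction around $C$. The value of $\varphi_{e_1}$ is unchanged at $v_1$, and by (\ref{three}) it changes sign at the other $k-1$ vertices. So $k$ is odd. If an edge $e$ had no end on $C$, then $\varphi_e$ would change sign $k$ times, which is impossible. Thus every edge meets $C$.

For $X=V(C)\setminus\{v_i,v_{i+1}\}$, the only edges of $G-X$ are now $e_i$, $v_iv_{i+1}$ and $e_{i+1}$. By Lemma \ref{cycle} they form a triangle, so $u_i=u_{i+1}$ for all $i$. Hence $G$ is a wheel and $n=k+1$ is even. As $G\not\cong K_4$, we have $n\ge6$ and $5m=10n-10\ge 8n+2$.

\smallskip
{\em Case 2. $G[V_3]$ is a forest.}

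We claim that $m\ge 2n_3+2$. This is clear if $n_3\le1$. Otherwise the number of edges meeting $V_3$ is $3n_3-|E(G[V_3])|\ge 2n_3+1$. So the claim can fail only if $G[V_3]$ is a tree and every edge meets $V_3$. Let $v$ be a leaf of this tree and $X=V_3\setminus\{v\}$. Then $G-X$ has exactly two edges, contrary to Lemma \ref{cycle} and the simplicity of $G$. This proves the claim.

Counting degrees gives $2m\ge 4n-n_3$. Therefore $5m=4m+m\ge(8n-2n_3)+(2n_3+2)=8n+2$.
\end{proof}

\section{Upper bounds and weighted graphs}

In the three lemmas below, $G$ is an arbitrary graph with $m\ge1$, and
$$t=\frac{n-1}{m}.$$
For a vector $c\in\R_{\ge0}^E$ of edge weights, let $L_c=\sum_{e\in E}c_eb_eb_e^{\mathsf T}$ be the weighted Laplacian. It is positive semidefinite, since $y^{\mathsf T}L_cy=\sum_ec_e(b_e^{\mathsf T}y)^2$, and the all-ones vector lies in its kernel.

We first choose weights so that no edge carries more than a fraction $t$ of this quadratic form. This is a weak form of the scaling theorems of Barthe \cite{Barthe} and Forster \cite{Forster}; see \cite{DTK} for a version that passes to a subspace. Since zero weights are allowed, it needs no hypothesis and has a quick direct proof.

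\begin{lemma}\label{weights}
There is a nonzero $c\in\R_{\ge0}^E$ such that
\begin{equation}\label{share}
c_e(b_e^{\mathsf T}y)^2\le t\,y^{\mathsf T}L_cy\qquad\text{for all $e\in E$ and $y\in\R^V$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the set of all $c\in\R_{\ge0}^E$ that satisfy the relaxed inequalities
\begin{equation}\label{relaxed}
c_e(b_e^{\mathsf T}y)^2\le t\,y^{\mathsf T}(I+L_c)y\qquad\text{for all $e\in E$ and $y\in\R^V$.}
\end{equation}
This set is closed and contains $0$. We show that every $c\in K$ has a coordinate that can be increased without leaving $K$.

Put $M=I+L_c$ and $r_e=b_e^{\mathsf T}M^{-1}b_e>0$. If $0=\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $L_c$, then
$$\sum_{e\in E}c_er_e=\operatorname{tr}(M^{-1}L_c)=\sum_{i=2}^n\frac{\lambda_i}{1+\lambda_i}<n-1=mt.$$
So $c_er_e<t$ for some edge $e$. Raise $c_e$ to $t/r_e$. No right-hand side in (\ref{relaxed}) decreases, so the inequalities for the other edges remain true. The one for $e$ also holds, because $(b_e^{\mathsf T}y)^2\le r_e\,y^{\mathsf T}My$ by the Cauchy--Schwarz inequality.

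Thus $\sum_ec_e$ has no maximum on $K$, and so $K$ is unbounded. Choose $c^{(j)}\in K$ with $s_j=\sum_ec^{(j)}_e\to\infty$. Along a subsequence, $c^{(j)}/s_j$ converges to some $c\ge0$ with $\sum_ec_e=1$. Dividing (\ref{relaxed}) by $s_j$ and taking the limit gives (\ref{share}).
\end{proof}

Next we regard the weights as conductances. Among the boundaries in a given class modulo $6$ we pick one of least energy, and take its electrical current.

\begin{lemma}\label{current}
There is a nonempty set $F\subseteq E$ with the following property. For every $g:E\to\Z$ there is an $f:E\to\R$ such that $\partial f-\partial g\in6\Z^V$, $f=g$ outside $F$, and $|f(e)|\le3t$ for all $e\in F$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma \ref{weights}. Let $F=\{e:c_e>0\}$, and let $U$ be the real span of $\{b_e:e\in F\}$. The matrix $L_c$ maps $U$ into $U$ and is positive definite there, since no nonzero vector of $U$ is orthogonal to all $b_e$ with $e\in F$. Write $L^{-1}$ for its inverse on $U$, and give $U$ the inner product $\langle x,x'\rangle=x^{\mathsf T}L^{-1}x'$. For $e\in F$, substituting $y=L^{-1}b_e$ in (\ref{share}) gives $c_e\langle b_e,b_e\rangle^2\le t\langle b_e,b_e\rangle$, that is,
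$$c_e\langle b_e,b_e\rangle\le t.$$

Among the vectors $\sum_{e\in F}(g(e)+6z_e)b_e$ with $z\in\Z^F$, choose one, say $a$, that minimizes $\langle a,a\rangle$. It exists because these vectors are integral, and a bounded set contains only finitely many integral vectors. For $e\in F$, neither $a+6b_e$ nor $a-6b_e$ is shorter than $a$. Expanding the squares, we get
$$|\langle b_e,a\rangle|\le3\langle b_e,b_e\rangle.$$
Set $f(e)=c_e\langle b_e,a\rangle$ for $e\in F$, and $f=g$ elsewhere. The last two displays give $|f(e)|\le3t$ on $F$. Finally $\sum_{e\in F}f(e)b_e=L_cL^{-1}a=a$, so $\partial f-\partial g=6\sum_{e\in F}z_eb_e$.
\end{proof}

For $S\subseteq V$, let $d(S)$ be the number of edges with exactly one end in $S$, and write $x(S)=\sum_{v\in S}x(v)$. The last tool is Hakimi's orientation criterion, which we include with its usual proof.

\begin{lemma}\label{orient} {\em (Hakimi \cite{Hakimi})}
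Let $x\in\Z^V$ satisfy $x(V)=0$ and $x(v)\equiv d(v)\pmod2$ for all $v$. Then either $G$ has an orientation in which outdegree minus indegree equals $x(v)$ at every vertex $v$, or $x(S)\ge d(S)+2$ for some $S\subseteq V$.
\end{lemma}

\begin{proof}
For an orientation $D$, let $x_D$ denote outdegree minus indegree. The differences $x(v)-x_D(v)$ are even and sum to zero. Choose $D$ to minimize the sum of their absolute values. If $x_D\ne x$, pick $v$ with $x(v)\ge x_D(v)+2$, and let $S$ consist of $v$ and all vertices with a directed path to $v$. Every $u\in S$ has $x(u)\ge x_D(u)$, for otherwise reversing a directed path from $u$ to $v$ would improve $D$. No arc enters $S$, so $x(S)\ge x_D(S)+2=d(S)+2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{upper}.}
Suppose that $G$ is $3$-flow-critical and $m\ge3n-5$. Then $3t\le1+\frac2m$. Take $F$ from Lemma \ref{current} and an edge $e_0\in F$. Represent the $\Z_3$-flow $\varphi_{e_0}$ by an integer function $g$ with $g(e_0)=3$ and $g(e)=\pm1$ for $e\ne e_0$. Since $g$ is a flow modulo $3$ and all its values are odd,
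$$\partial g(v)\equiv0\pmod3\qquad\text{and}\qquad\partial g(v)\equiv d(v)\pmod2\qquad\text{for all }v\in V.$$
Let $f$ be given by Lemma \ref{current}. Then $x=\partial f$ is integral and satisfies the same congruences. Since $e_0\in F$, we have $|f(e)|\le1+\frac2m$ on every edge of $G$.

As $G$ has no modulo $3$-orientation, Lemma \ref{orient} gives a set $S$ with $x(S)\ge d(S)+2$. But $x(S)$ is the net amount that $f$ sends out of $S$, so
$$d(S)+2\le x(S)\le\Bigl(1+\frac2m\Bigr)d(S)\le d(S)+2.$$
Equality holds throughout. Hence $d(S)=m$, and every edge of $G$ carries exactly $1+\frac2m$ out of $S$. For $v\in S$, the even integer $x(v)-d(v)$ therefore equals $2d(v)/m$. This is impossible, since $0<d(v)<m$ by Lemma \ref{basic}.
\ENDproof

\noindent{\bf Proof of Theorem \ref{main}.}
For $K_4$ we have $\frac{8n-2}{5}=m=4n-10=6$. Every other $3$-flow-critical graph has $n\ge5$ by Lemma \ref{basic}, and then Theorems \ref{lower} and \ref{upper} give
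$$\frac{8n-2}{5}<\frac{8n+2}{5}\le m\le3n-6\le4n-11<4n-10,$$
as required.
\ENDproof

\end{document}
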